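# OPTIMAL RATES IN THE CENTRAL LIMIT THEOREM FOR MARKOV CHAINS WITH A SPECTRAL GAP, WITHOUT A DOEBLIN–FORTET INEQUALITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Consider a Markov chain whose transition operator has a spectral gap on a Banach space $\mathcal B\subset L^p$, and a centred function $\xi\in\mathcal B$. We determine the rate in the central limit theorem for $\sum_{k\le n}\xi(X_k)$ when the Fourier kernels $Q(t)$ are only assumed to be uniformly bounded on $\mathcal B$ near $t=0$. They need not be continuous in $t$, quasi-compact or power bounded. For $2<p<3$ the rate is $n^{-(p-2)/2}$. For $p=3$ it is $o(\sqrt{\ln\ln n/n})$, and this is optimal, even under a uniform Doeblin–Fortet inequality. The rate becomes $n^{-1/2}$ under any one of three conditions: Hervé's condition on the conditional variance, a multiplier property of $\mathcal B$, or a sharp moment condition of type $x^3\sqrt{\ln\ln x}$. As an application, the Berry–Esseen theorem holds for Lipschitz functions of any Wasserstein-contracting chain whose invariant law has a third moment.*

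## I. INTRODUCTION

*Throughout, $(X_n)_{n\ge0}$ is a Markov chain on a measurable space $E$, with transition probability $Q$, invariant probability $\nu$ and initial law $\mu_0$. The function $\xi:E\to\mathbb R$ satisfies $\nu(\xi)=0$, and $S_n=\xi(X_1)+\dots+\xi(X_n)$. The Fourier kernels are the operators $Q(t)f=Q(e^{it\xi}f)$.*

Nagaev's method [16], [8] derives limit theorems for $S_n$ from the dominant eigenvalue of $Q(t)$. In its classical form it requires $t\mapsto Q(t)$ to be smooth in operator norm. Hervé [9] replaced this by a Doeblin–Fortet inequality, uniform in $t$, and used the Keller–Liverani theorem [14]. With a further condition on the conditional variance, his Theorem I gives the rate $n^{-\tau/2}$ for every $\tau<1$. His Theorem II reaches $n^{-1/2}$ by means of a spectral gap on a second space.

This approach was developed by Hervé and Pène [10], and Pène [17] brought the moment assumptions down to those of the independent case. These works also rest on [14], hence on Doeblin–Fortet inequalities. Gouëzel [6] avoided perturbation theory: he obtained the central limit theorem and an almost sure invariance principle from a spectral gap and the bound $\sup_{n,\,|t|\le t_0}\|Q(t)^n\|<\infty$. His theorem does not give a Berry–Esseen bound. Optimal rates are also known under other structural assumptions, such as Harris recurrence [1] or a representation by independent innovations [12], [13].

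We show that the one-step bound $\sup_{|t|\le t_0}\|Q(t)\|<\infty$ is enough. Hervé's Theorem I then holds with $\tau=1$, without the second space, the Doeblin–Fortet inequality or the bound on the essential spectral radius. One would like to remove the condition on the conditional variance too. This is possible on many natural spaces. In general it costs a factor $\sqrt{\ln\ln n}$, and we prove that this factor is exact.

The main tool is Theorem IV, which gives Nagaev's expansion $\mathbb E[e^{itS_n}]=a(t)\lambda(t)^n+O(\rho^n)$ under the one-step bound. It applies even when the spectral radius of $Q(t)$ exceeds $1$ for every small $t\ne0$.

As an illustration, let $Q$ contract the Wasserstein distance $W_1$ on a metric space, and let $\xi$ be Lipschitz with positive asymptotic variance. The rate is then $n^{-1/2}$ as soon as $\nu$ has a third moment and $X_0$ has a first moment (Corollary III.2).

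**Notation.** We write $\Pi f=\nu(f)\mathbf 1$, and $\|\cdot\|_p$ for the norm of $L^p(\nu)$ or $L^p(\mathbb P_\nu)$. The Banach space $(\mathcal B,\|\cdot\|)$ consists of complex measurable functions on $E$. Classes modulo $\nu$ are allowed if the initial laws are absolutely continuous with respect to $\nu$. The dual of $\mathcal B$ is $\mathcal B'$, and $\hookrightarrow$ denotes a continuous inclusion. The letters $c,C$ stand for positive constants that may change from line to line. Finally,
$$\varphi_n^\mu(t)=\mathbb E_\mu[e^{itS_n}]=\mu(Q(t)^n\mathbf 1),\qquad \ell(x)=\sqrt{\ln\ln(16+x)}\quad(x\ge0).$$

## II. HYPOTHESES AND STATEMENT OF THE RESULTS

The two basic conditions are the following.

**(H1)** *$\mathbf 1\in\mathcal B$, $\nu\in\mathcal B'$, $Q$ is bounded on $\mathcal B$, and $\|Q^n-\Pi\|\le C_0\kappa^n$ for $n\ge0$, where $C_0\ge1$ and $0<\kappa<1$.*

**(F)** *There are $t_0>0$ and $K\ge1$ such that $Q(t)$ acts on $\mathcal B$ with $\|Q(t)\|\le K$ for $|t|\le t_0$.*

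If (H1) holds and $\xi\in\mathcal B\hookrightarrow L^2(\nu)$, we use the notation of [9]:
$$\breve\xi=\sum_{n\ge0}Q^n\xi,\qquad \sigma^2=\nu(\breve\xi^2)-\nu((Q\breve\xi)^2),\qquad \psi=Q(\breve\xi^2)-(Q\breve\xi)^2-\sigma^2 .$$

**Hypothesis $(\mathcal A_p)$**, for $2<p\le3$. *Conditions (H1) and (F) hold, $\xi\in\mathcal B\hookrightarrow L^p(\nu)$, and $\sigma^2>0$.*

**Hypothesis (I).** *$\mu_0\in\mathcal B'$, and $\sum_{k\ge1}\mathbb E_{\mu_0}[(|\xi(X_k)|-k^b)^+]<\infty$ for some $b>0$.*

This series converges for large $b$ whenever $\xi(X_k)$ is bounded in $L^r(\mathbb P_{\mu_0})$ for some $r>1$. In particular, under $(\mathcal A_p)$ the law $\nu$ satisfies (I) with $b=1$. With $\Phi$ the standard normal distribution function, put
$$\Delta_n=\sup_{x\in\mathbb R}\big|\mathbb P_{\mu_0}(S_n\le x\sigma\sqrt n)-\Phi(x)\big|,\qquad M(x)=1+\nu\big(|\breve\xi|^3\,\ell(|\breve\xi|\wedge x)\big).$$

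**Theorem I.** *Assume $(\mathcal A_p)$ and (I).*

*(a) If $p<3$, then $\Delta_n=O(n^{-(p-2)/2})$.*

*(b) If $p=3$, then $\Delta_n\le CM(n)/\sqrt n$. In particular $\Delta_n=o\big(\sqrt{\ln\ln n/n}\big)$.*

**Theorem II.** *Assume $(\mathcal A_3)$ and (I). Then $\Delta_n=O(n^{-1/2})$ under any one of the following conditions.*

**(H2)** *$\sum_{k\ge0}\|Q^k\psi\|_{3/2}<\infty$.*

**(F⁺)** *For every bounded Lipschitz $h:\mathbb R\to\mathbb C$, the operator $f\mapsto Q(h(\xi)f)$ acts on $\mathcal B$ with norm at most $C(\sup|h|+\mathrm{Lip}\,h)$.*

**(M)** *$\nu\big(|\breve\xi|^3\,\ell(|\breve\xi|)\big)<\infty$.*

For comparison, Theorem I of [9] assumes $\mu_0=\nu$, $\sigma^2>0$, $\xi\in\mathcal B\subset L^3(\nu)$, (H1), (H2), and two more conditions:

**(H3)** $\nu(|e^{it\xi}-1|\,|f|)\le C|t|\,\|f\|$ for small $t$ and all $f\in\mathcal B$.

**(H4)** For some $\theta<1$ and all small $t$, the essential spectral radius of $Q(t)$ on $\mathcal B$ is at most $\theta$, and $\|Q(t)^nf\|\le C\theta^n\|f\|+C\nu(|f|)$ for $n\ge1$, $f\in\mathcal B$.

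The next theorem shows that Theorem I(b) and condition (M) are sharp, and that (F) cannot be deleted. In it, $\mu_0=\nu$ and $\breve\xi=\xi$.

**Theorem III.** *(a) For every sequence $\varepsilon_n\to0$ there is a triple $(Q,\xi,\mathcal B)$ satisfying $(\mathcal A_3)$, (H3) and (H4) such that $\Delta_n\ge\varepsilon_n\ell(n)/\sqrt n$ for infinitely many $n$.*

*(b) For every nondecreasing $w\ge0$ with $w=o(\ell)$ at infinity there is such a triple with $\nu(|\xi|^3w(|\xi|))<\infty$ and $\sqrt n\,\Delta_n\to\infty$.*

*(c) There is a triple satisfying (H2), (H3) and all of $(\mathcal A_3)$ except (F), such that $\Delta_n\ge c\,n^{-23/48}$ for infinitely many $n$.*

**Remarks.**

1. We read the inclusion $\mathcal B\subset L^3(\nu)$ of [9] as continuous, as it is in the examples there. Then (H4) with $n=1$ implies (F). Hence Theorem II gives the rate $n^{-1/2}$ under part of the hypotheses of [9, Th. I].

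2. Apart from $\mu_0\in\mathcal B'$, hypothesis (I) serves only to prove $\sup_n|\varphi^{\mu_0}_n(t)-\varphi_n^\nu(t)|=O(|t|)$. Under the hypotheses of [9, Th. II], this bound follows by applying $\mu_0-\nu$ to
$$Q(t)^n\mathbf 1-\mathbf 1=\sum_{k<n}Q^k(Q(t)-Q)Q(t)^{n-1-k}\mathbf 1 .$$
So that theorem is recovered as well.

3. Condition (M) holds if $\nu(|\xi|^3\ell(|\xi|)^\beta)<\infty$ for some $\beta>1$. Indeed, $\breve\xi$ is the sum of $\sum_{k<N}Q^k(\xi1_{|\xi|\le A})$, which is bounded by $NA$, and of a remainder of $L^3$ norm $O(N\ell(A)^{-\beta/3}+\kappa^N)$. Take $N=\lceil\ell(A)^\epsilon\rceil$, where $\epsilon>0$ and $\beta-3\epsilon>1$. Then $\nu(|\breve\xi|^31_{|\breve\xi|>A^2})=O(\ell(A)^{3\epsilon-\beta})$, which gives (M).

4. Independent variables correspond to $Q=\Pi$, so the exponents in Theorems I(a) and II are the best possible. The uniformity in (F) is needed in Theorem I(b); see §IV.4. I do not know whether, under (H2), it suffices that each $Q(t)$ be bounded.

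The proofs are in §IV. Their plan comes from [9]: a martingale estimate of $\varphi_n^\nu$ is combined with an expansion $a(t)\lambda(t)^n+O(\rho^n)$. Both ingredients have to be obtained here under weaker assumptions.

## III. EXAMPLES

Note that (F⁺) implies (F). Also, if the functions $e_k=(|\xi|-k)^+$ are bounded in $\mathcal B$, then every probability $\mu_0\in\mathcal B'$ satisfies (I), because $\mu_0(Q^ke_k)\le\nu(e_k)+C\kappa^k$.

### III.1. Application to geometrically ergodic chains

For a measurable $V\ge1$, let $\mathcal B_V$ be the space with norm $\sup|f|/V$. The chain is called $V$-geometrically ergodic if (H1) holds on $\mathcal B_V$.

**Corollary III.1.** *Let $2<p\le3$. Suppose that the chain is $V$-geometrically ergodic, $|\xi|\le CV$, $\nu(V^p)<\infty$, $\mu_0(V)<\infty$ and $\sigma^2>0$. Then $\Delta_n=O(n^{-(p-2)/2})$.*

In this notation, [9, Cor. III.1] asks for $V^3$-geometric ergodicity and $\mu_0(V^3)<\infty$. Such chains can also be studied by regeneration [1].

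*Proof.* Multiplication by a bounded function $v$ has norm at most $\sup|v|$ on $\mathcal B_V$. This gives (F⁺) and $\|e_k\|\le\|\xi\|$. Apply Theorem I(a) or II. ∎

### III.2. Application to Wasserstein-contracting chains

Let $(E,d)$ be a metric space with its Borel $\sigma$-field. Fix $x_0\in E$ and put $V=1+d(\cdot,x_0)$. Assume that $QV<\infty$ everywhere and that, for some $\theta\in(0,1)$,
$$\mathrm{Lip}(Q^nf)\le C\theta^n\,\mathrm{Lip}(f)\qquad(n\ge0,\ f\text{ Lipschitz}).\tag{W}$$

**Corollary III.2.** *Let $2<p\le3$. Suppose that (W) holds, $\xi$ is Lipschitz, $\nu(V^p)<\infty$, $\mu_0(V)<\infty$ and $\sigma^2>0$. Then $\Delta_n=O(n^{-(p-2)/2})$.*

For iterates $X_n=Y_nX_{n-1}$ of i.i.d. Lipschitz maps, (W) holds if $\mathbb E[\mathrm{Lip}(Y_1)+d(Y_1x_0,x_0)]<\infty$ and $\mathbb E[\mathrm{Lip}(Y_{n_0}\cdots Y_1)]<1$ for some $n_0$. These conditions and $\nu(V^3)<\infty$ follow from those of [9, Cor. III.2], which also requires compact balls and $\mu_0(V^2)<\infty$. The applications in [12], [13] concern stationary iterates that contract in $L^p$. Condition (W) involves only the laws $Q^n(x,\cdot)$, and no coupling of trajectories.

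*Proof.* For a Borel function $f$, let $[f]$ be the infimum of the numbers $s$ with the following property: for every $A\ge1$ there are Lipschitz functions $u$ and $g\ge0$ such that
$$|f-u|\le g,\qquad \mathrm{Lip}\,u\le sA,\qquad \mathrm{Lip}\,g\le s,\qquad \nu(g)\le s/A .$$
This is a seminorm, and $[f]\le\mathrm{Lip}\,f$. Let $\mathcal B=\{f:[f]<\infty\}$, with $\|f\|=[f]+|\nu(f)|$.

A Lipschitz function $v$ satisfies $|v-\nu(v)|\le C\,\mathrm{Lip}(v)V$. Taking $A=1$, we get $|f|\le C_1\|f\|V$ on $\mathcal B$. Thus $\mathcal B\hookrightarrow L^p(\nu)$ and $\mu_0\in\mathcal B'$. The space is complete: if $\sum\|f_k\|<\infty$, then $\sum f_k$ and the associated series $\sum u_k$, $\sum g_k$ converge pointwise, and the four inequalities can be summed. Moreover $\xi\in\mathcal B$, and the $e_k$ are bounded in $\mathcal B$.

To prove (H1), let $s>[f]$ and $A\ge1$, and take the pair $(u,g)$ associated with $A\theta^{-n/2}$. By (W), the pair $(Q^nu,Q^ng)$ is admissible for $Q^nf$ and $A$, with constant $C\theta^{n/2}s$. Hence $\|Q^nf-\Pi f\|=[Q^nf]\le C\theta^{n/2}[f]$.

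To prove (F⁺), let $\|f\|<1$, and let $v$ satisfy $|v|\le1$ and $\mathrm{Lip}\,v\le1$. Given $A$, take $(u,g)$ with $s=1$. Let $\tilde u$ be $u$ followed by the projection onto the disc of radius $C_1A$ centred at $0$. Then
$$|vf-v\tilde u|\le g+C_1(V-A)^+,\qquad \mathrm{Lip}(v\tilde u)\le(1+C_1)A,\qquad \nu((V-A)^+)\le\nu(V^2)/A .$$
So $\|vf\|\le C$. Applied to a multiple of $h(\xi)$, this gives (F⁺). Theorem I(a) or II now applies. ∎

### III.3. Fourier kernels of spectral radius larger than 1

Let $E=\{1,2,\dots\}\times\{-1,1\}\times\{z\in\mathbb C:|z|=1\}$. Let $\nu$ be the product of the law $(2^{-k})_{k\ge1}$ and of the two uniform laws. Let $P$ send $(k,\epsilon,z)$ to $(k,\epsilon',\epsilon'z^3)$, where $\epsilon'$ is a uniform sign. Put $Q=(P+\Pi)/2$ and $\xi=k\epsilon$.

Let $\mathcal B$ consist of the functions $f=a(k,\epsilon)+b(k,z)$, with $b$ odd in $z$, for which $\|f\|=\sup|a|/k+\sup_k\mathrm{Lip}\,b(k,\cdot)$ is finite. Then $Pf=(a(k,1)+a(k,-1))/2$. Hence $Q^n-\Pi=2^{-n}(P-\Pi)$ on $\mathcal B$ for $n\ge1$, and $Q\xi=0$.

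The odd part of $Q(h(\xi)f)$ is $\frac14(h(k)-h(-k))\,b(k,z^3)$, and its even part is bounded by $Ck\|f\|\sup|h|$. So $(\mathcal A_3)$ and (F⁺) hold.

For $f=z$, the odd part of $Q(t)^nf$ is $(\frac i2\sin kt)^nz^{3^n}$. For $0<|t|\le1$, the spectral radius of $Q(t)$ is therefore at least
$$\tfrac32\sup_k|\sin kt|\ge\tfrac32\cos\tfrac12>1 .$$
This chain could be treated on another space. The example shows that, on a given space, (F) is strictly weaker than (H4) and than the power boundedness assumed in [6].

## IV. PROOFS OF THE THEOREMS

### IV.1. An estimate for the characteristic functions

In this subsection the chain is stationary, $(\mathcal A_p)$ holds, and $0<|t|\le1$. Put $\gamma=e^{-\sigma^2t^2/2}$ and $\omega_0(t)=\sup_{n\ge0}|\varphi_n^\nu(t)-\gamma^n|$.

**Proposition IV.1.** *(a) If $p<3$, then $\omega_0(t)\le C|t|^{p-2}$.*

*(b) If $p=3$, then $\omega_0(t)\le C|t|\,M(1/|t|)$.*

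*(c) If $p=3$ and (H2) or (F⁺) holds, then $\omega_0(t)\le C|t|$.*

The case (H2) is [9, Cor. IV.1], which builds on Jan [11]; the next lemma is a variant of their argument. Interpolation was used to expand perturbed eigenvalues in [7].

Following Gordin [5], let $U_n=\breve\xi(X_n)-Q\breve\xi(X_{n-1})$ and $T_n=U_1+\dots+U_n$. Then $(T_n)$ is a martingale, and $S_n=T_n+Q\breve\xi(X_0)-Q\breve\xi(X_n)$. Put $G=\breve\xi+Q\breve\xi\in\mathcal B$ and $p'=p/(p-1)$. For $f\in L^1(\nu)$ write $\bar f=f-\nu(f)$ and
$$c_t(f)=\sup_{n\ge0}\big|\mathbb E[e^{itT_n}\bar f(X_n)]\big| .$$
This is a seminorm, and $c_t(f)\le2\|f\|_1$.

**Lemma IV.1.** *We have*
$$\omega_0(t)\le C\big(|t|^{p-2}+c_t(\psi)\big),\qquad c_t(\psi)\le C|t|^{p-2}+c_t(\xi G).\tag{1}$$
*For $f\in L^{p'}(\nu)$ and every integer $m\ge0$,*
$$c_t(f)\le|t|\max_{0\le k\le m}\mathbb E\big[|T_k|\,|\bar f(X_k)|\big]+C|t|\sum_{k\ge m}\|Q^k\bar f\|_{p'} .\tag{2}$$

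*Proof.* Let $\chi_n=\mathbb E[e^{itT_n}]$. Given $X_0,\dots,X_n$, the variable $U_{n+1}$ has mean $0$ and variance $\sigma^2+\psi(X_n)$. Also $\nu(\psi)=0$. Since $|e^{iu}-1-iu+u^2/2|\le|u|^p$, we obtain
$$|\chi_{n+1}-\gamma\chi_n|\le t^2c_t(\psi)+C|t|^p .$$
Iterate, and use $1-\gamma\ge ct^2$ and $|\varphi_n^\nu(t)-\chi_n|\le C|t|$. This gives the first inequality of (1).

Since $\xi G=\breve\xi^2-(Q\breve\xi)^2$, we have $\psi=(Q-I)(\breve\xi^2)+\xi G-\sigma^2$. By the Markov property and stationarity,
$$\mathbb E\big[e^{itT_n}(Q-I)(\breve\xi^2)(X_n)\big]=\mathbb E\big[(e^{itT_n}-e^{it(T_{n+1}-U_1)})\,\breve\xi^2(X_{n+1})\big].$$
The difference of exponentials has modulus at most $2|t|^{p-2}|U_{n+1}-U_1|^{p-2}$. Hölder's inequality gives the second inequality of (1).

For (2), put $k=\min(n,m)$ and write
$$e^{itT_n}=1+(e^{itT_n}-e^{itT_{n-k}})+\sum_{j=1}^{n-k}(e^{itT_j}-e^{itT_{j-1}}).$$
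Multiply by $\bar f(X_n)$ and take expectations. The first term gives $0$. By stationarity, the second gives at most $|t|\,\mathbb E[|T_k||\bar f(X_k)|]$. After conditioning on $X_0,\dots,X_j$, the term of index $j$ gives at most $|t|\,\|U_1\|_p\|Q^{n-j}\bar f\|_{p'}$, and here $n-j\ge m$. ∎

We approximate $\xi$ by trigonometric functions of $\xi$, which (F) controls. For $j\ge0$ put
$$t_j=2^{-j}t_0,\qquad s_j=\frac{\sin(t_j\xi)}{t_j},\qquad d_j=(s_j-s_{j-1})G,$$
with $s_{-1}=0$. Since $|u-\sin u|\le\min(2|u|,|u|^3)$,
$$|\xi-s_j|\le C\min\big(|\xi|,\,2^{-j(p-2)}|\xi|^{p-1}\big),\qquad \|(\xi-s_j)G\|_1\le C2^{-j(p-2)} .\tag{3}$$

**Lemma IV.2.** *For $j,k\ge0$ we have $\|Q^k\bar d_j\|_{p'}\le C\,2^{j(3-p)}\kappa^{k/(p-1)}$.*

*Proof.* By (F), the function $Q(s_jG)=(Q(t_j)-Q(-t_j))G/(2it_j)$ has norm at most $C2^j$ in $\mathcal B$. So (H1) gives $\|Q^k\bar d_j\|_p\le C2^j\kappa^k$ for $k\ge1$. This also holds for $k=0$, because $|s_j|\le C2^j$. By (3), $\|Q^k\bar d_j\|_1\le C2^{-j(p-2)}$. Conclude with
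$$\|f\|_{p'}\le\|f\|_1^{(p-2)/(p-1)}\,\|f\|_p^{1/(p-1)} .\qquad ∎$$

*Proof of Proposition IV.1(a).* Let $J\ge0$ be the least integer with $2^J\ge1/|t|$. Write $\xi G=\sum_{j\le J}d_j+(\xi-s_J)G$. By (2) with $m=0$, Lemma IV.2 and (3),
$$c_t(\xi G)\le C|t|\sum_{j\le J}2^{j(3-p)}+C2^{-J(p-2)}\le C|t|^{p-2}.$$
Apply (1). ∎

*Proof of Proposition IV.1(b).* We group the $d_j$ in long blocks. For $i\ge0$ let $j_i=2^{2^i}$ and $f_i=(s_{j_{i+1}}-s_{j_i})G$. Let $i^*$ be the least index with $2^{j_{i^*}}\ge1/|t|$. As in (a), the functions $s_{j_0}G$ and $(\xi-s_{j_{i^*}})G$ have seminorm $O(|t|)$. Hence
$$c_t(\xi G)\le C|t|+\sum_{i<i^*}c_t(f_i).\tag{4}$$

Fix an integer $N$ with $\kappa^{N/2}\le1/8$. We apply (2) to $f_i$ with $m=N2^i$. By Lemma IV.2,
$$\sum_{k\ge m}\|Q^k\bar f_i\|_{3/2}\le Cj_i^2\kappa^{m/2}\le C/j_i .$$

To treat the other term of (2), put $A=A_i=2^{j_i/4}$. By (3),
$$|f_i|\le C|G|\min(|\xi|,A^{-4}\xi^2).$$
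Split $\breve\xi$ into $\breve\xi1_{|\breve\xi|\le A}$ and $\breve\xi1_{|\breve\xi|>A}$, and let $\epsilon$ be the $L^3$ norm of the second part. The quantities $\xi=(I-Q)\breve\xi$, $G$ and $T_k$ are linear in $\breve\xi$. They split accordingly as $\xi'+\xi''$, $G'+G''$ and $T_k'+T_k''$. For $k\le m$,
$$|\xi'|,|G'|\le2A,\qquad |T_k'|\le2Am,\qquad \|\xi''\|_3,\|G''\|_3\le2\epsilon,\qquad \|T_k''\|_3\le C\sqrt m\,\epsilon .$$
The last bound is Burkholder's inequality for the martingale $T''$.

Evaluate all functions at $X_k$. On the event where $|\xi|>4A$, $|G|>4A$ and $|T_k|>4Am$, we have $|T_kf_i|\le C|T_k''\xi''G''|$. The expectation of this is at most $C\sqrt m\,\epsilon^3$. Outside that event,
$$|T_kf_i|\le CA^{-4}\big(A^2|T_k||G|+A|T_k|\xi^2+Am\,\xi^2|G|\big),$$
whose expectation is at most $CmA^{-2}$. Finally $\mathbb E|T_k|\,|\nu(f_i)|\le CmA^{-4}$. Thus
$$c_t(f_i)\le C|t|\Big(2^{i/2}\,\nu\big(|\breve\xi|^31_{|\breve\xi|>A_i}\big)+2^iA_i^{-2}+j_i^{-1}\Big).$$

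The last two terms are summable in $i$. For $i<i^*$ we have $A_i<1/|t|$. Moreover $A_i<y$ implies $2^i\le C\ell(y)^2$, so that $\sum_{i:A_i<y}2^{i/2}\le C\ell(y)$. Take $y=|\breve\xi|\wedge|t|^{-1}$. Then (4) gives $c_t(\xi G)\le C|t|M(1/|t|)$, and (1) concludes. ∎

*Proof of Proposition IV.1(c).* Under (H2), use (1), and (2) with $f=\psi$ and $m=0$. Under (F⁺), it suffices in the same way to prove
$$\|(Q^k-\Pi)(\xi G)\|_{3/2}\le C\kappa^{k/2}\qquad(k\ge1).$$

We use Stein's complex interpolation. Let $u$ be a simple function with $\|u\|_3=1$. For $0\le\operatorname{Re}z\le1$, put $u_z=u|u|^{1-2z}1_{u\ne0}$, $h_z(x)=x(1+x^2)^{z-1/2}$ and
$$F(z)=e^{z^2}\,\nu\big(u_z\,(Q^k-\Pi)(h_z(\xi)G)\big).$$
Since $(1+\xi^2)|G|$ is integrable, $F$ is bounded and continuous on the strip, and holomorphic inside.

If $\operatorname{Re}z=1$, then $|u_z|\le1$, so $|F(z)|\le C$. If $\operatorname{Re}z=0$, then $\|u_z\|_{3/2}=1$, $|h_z|\le1$ and $\mathrm{Lip}\,h_z\le2+2|z|$. In that case (F⁺), (H1) and $\mathcal B\hookrightarrow L^3(\nu)$ give $|F(z)|\le C\kappa^k$. The three lines theorem yields $|F(1/2)|\le C\kappa^{k/2}$. As $u_{1/2}=u$ and $h_{1/2}(x)=x$, the claim follows by duality. ∎

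### IV.2. A substitute for the perturbation theorem

No moment assumption on $\xi$ is used in this subsection.

**Theorem IV.** *Assume (H1) and (F). There are $\delta>0$, $\rho\in(0,1)$, $C>0$ and a function $\lambda:[-\delta,\delta]\to\mathbb C$ with the following property. For every probability $\mu\in\mathcal B'$ there is a function $a_\mu$ such that*
$$|\varphi_n^\mu(t)-a_\mu(t)\lambda(t)^n|\le C\|\mu\|\,\rho^n\qquad(n\ge0,\ |t|\le\delta).$$
*Moreover $|\lambda|\le1$, and $\lambda(t)$ and $a_\mu(t)$ tend to $1$ as $t\to0$.*

The powers of $Q(t)^L-\Pi$ may grow in operator norm. The next lemma shows that they still decay when tested on bounded functions and probability measures.

**Lemma IV.3.** *For every sufficiently large integer $L$ there are $\delta_L,C_L>0$ such that, for $|t|\le\delta_L$, the operator $N=Q(t)^L-\Pi$ satisfies*
$$|\mu(N^nf)|\le C_L\,4^{-n}\,\|\mu\|\,(\|f\|+\sup|f|)$$
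*for all $n\ge0$, all probabilities $\mu\in\mathcal B'$ and all bounded $f\in\mathcal B$.*

*Proof.* Here $C,C_1,C_2$ do not depend on $L$ or $t$. Write $N=R+D$, with $R=Q^L-\Pi$ and $D=Q(t)^L-Q^L$. Then $\|R\|\le C_0\kappa^L$ and $\|D\|\le2K^L$. Fix $\epsilon\in(0,1)$ with $\kappa^{1-\epsilon}K^\epsilon\le\kappa^{1/2}$. Expand $N^n$ into $2^n$ words in $R$ and $D$. Let $W$ be one of them, with $b$ letters $D$.

*First case: $b\le\epsilon n$.* Multiplying the norms gives
$$\|W\|\le(2C_0\kappa^{L/2})^n .\tag{5}$$

*Second case: $b>\epsilon n$.* We dominate $W$ by a product of positive kernels that act on $\mathcal B$. Let $B=2Q-Q(t)-Q(-t)$, so that
$$Bf=Q(|e^{it\xi}-1|^2f),\qquad \|B\|\le4K .$$
By dominated convergence, we can choose $\delta_L\le t_0$ such that $\nu(B\mathbf 1)\le\kappa^L$ for $|t|\le\delta_L$. With $\eta=\kappa^{L/2}$ we have
$$|e^{itS_L}-1|\le\eta+\eta^{-1}|e^{itS_L}-1|^2\le\eta+\eta^{-1}L\sum_{k=1}^L|e^{it\xi(X_k)}-1|^2 .$$
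Since $Df(x)=\mathbb E_x[(e^{itS_L}-1)f(X_L)]$, it follows that $|Df|\le H|f|$ for bounded $f$, where
$$H=\eta\,Q^L+\eta^{-1}L\sum_{k=1}^LQ^{k-1}BQ^{L-k}.$$

The positive kernel $P=2Q^L+\Pi$ satisfies $|Rf|\le P|f|$ and $|Df|\le P|f|$. Also $\|P\|\le C_1$, with $C_1\ge1$. For $j\ge0$,
$$PQ^j=Q^jP=3\Pi+2(Q^{L+j}-\Pi),\qquad \Pi B\Pi=\nu(B\mathbf 1)\,\Pi .$$
Hence $\|PQ^{k-1}BQ^{L-k}P\|\le C\kappa^L$, and
$$\|PHP\|\le\theta_L:=C_2L^2\kappa^{L/2}.$$

At least $b-2$ letters $D$ of $W$ are neither first nor last. At least a third of these have positions in one residue class modulo $3$. Replace the ones in that class by $H$, and all other letters by $P$. The resulting word $W^*$ contains at least $(\epsilon n-2)/3$ disjoint factors $PHP$, and $|Wf|\le\sup|f|\cdot W^*\mathbf 1$. Since $\mu$ is positive, we obtain, when $\theta_L\le1$,
$$|\mu(Wf)|\le\sup|f|\;\|\mu\|\,\|\mathbf 1\|\;C_1^n\,\theta_L^{(\epsilon n-2)/3}.\tag{6}$$

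For large $L$, both $2C_0\kappa^{L/2}$ and $C_1\theta_L^{\epsilon/3}$ are at most $1/8$. Sum (5) and (6) over the $2^n$ words. ∎

*Proof of Theorem IV.* We use the classical renewal argument for a rank-one perturbation. Fix $L$ large, and keep the notation of the lemma. The series
$$F_{\mu,f}(z)=\sum_{n\ge0}\mu(N^nf)z^n$$
is holomorphic for $|z|<4$. On $|z|\le3$ it is bounded by $C\|\mu\|(\|f\|+\sup|f|)$.

Let $T=Q(t)^L=N+\Pi$, and let $Z_\mu(z)=\sum_{n\ge0}\mu(T^nf)z^n$ for $|z|<1$. The identity $T^n=N^n+\sum_{j<n}N^j\Pi T^{n-1-j}$ gives $Z_\mu=F_{\mu,f}+zF_{\mu,\mathbf 1}Z_\nu$. Applying this first with $\mu=\nu$, we find near $z=0$
$$Z_\mu=F_{\mu,f}+\frac{zF_{\mu,\mathbf 1}F_{\nu,f}}{\Theta},\qquad \Theta(z)=1-z-\sum_{n\ge1}\nu(N^n\mathbf 1)z^{n+1}.$$

The operator $N$ has norm at most $2$ on $L^1(\nu)$. So, for $n\ge1$,
$$|\nu(N^n\mathbf 1)|\le2^{n-1}\,\mathbb E_\nu|e^{itS_L}-1|\longrightarrow0\qquad(t\to0).$$
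By the lemma and dominated convergence, $\Theta(z)\to1-z$ uniformly on $|z|\le3$. Thus, for small $t$, we have $|\Theta|\ge1$ on $|z|=3$. By Rouché's theorem, $\Theta$ has exactly one zero in $|z|<3$, and it is simple. Call it $1/\Lambda_L(t)$. It tends to $1$ as $t\to0$.

The function $(1-\Lambda_Lz)Z_\mu(z)$ therefore extends holomorphically to a neighbourhood of $|z|\le3$. On $|z|=3$ it is bounded by $C\|\mu\|(\|f\|+\sup|f|)$. Apply Cauchy's estimates with $f=Q(t)^r\mathbf 1$, $0\le r<L$, for which $|f|\le1$ and $\|f\|\le K^L\|\mathbf 1\|$. We get
$$|\varphi^\mu_{n+L}(t)-\Lambda_L(t)\varphi_n^\mu(t)|\le C\|\mu\|\,3^{-n/L}\qquad(n\ge0).$$

The same holds with $L+1$ in place of $L$. Put $\lambda=\Lambda_{L+1}/\Lambda_L$ and $\rho=3^{-1/(L+1)}$. Comparing the two approximations of $\varphi^\mu_{n+L+1}$ gives
$$|\varphi^\mu_{n+1}-\lambda\varphi^\mu_n|\le C\|\mu\|\rho^n .$$
We have $\lambda(t)\to1$, so $|\lambda|\ge\sqrt\rho$ for small $t$. Then $\lambda^{-n}\varphi_n^\mu$ converges to a limit $a_\mu$, with error at most $C\|\mu\|(\rho/|\lambda|)^n$. This is the stated expansion.

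Letting $t\to0$ and then $n\to\infty$ shows that $a_\mu(t)\to1$. In particular $a_\nu(t)\neq0$ for small $t$, and $|\varphi_n^\nu|\le1$ then forces $|\lambda(t)|\le1$. ∎

### IV.3. Proof of Theorems I and II

**Lemma IV.4.** *Under $(\mathcal A_p)$ and (I), $\sup_n|\varphi_n^{\mu_0}(t)-\varphi_n^\nu(t)|=O(|t|)$ as $t\to0$.*

*Proof.* Let $m=\lceil\ln|t|/\ln\rho\rceil$, so that $\rho^m\le|t|$. Let $\mu$ be $\mu_0$ or $\nu$. The means $\mathbb E_\mu S_n=\sum_{k=1}^n\mu(Q^k\xi)$ are bounded, by (H1). Truncate $\xi(X_k)$ at the levels $\pm k^b$, and use
$$|e^{i(u+v)}-1-i(u+v)|\le u^2+2|v| .$$
For $n\le m$ this gives
$$|\varphi_n^\mu(t)-1|\le|t|\,|\mathbb E_\mu S_n|+t^2m^{2b+2}+2|t|\sum_{k\ge1}\mathbb E_\mu[(|\xi(X_k)|-k^b)^+]=O(|t|).$$
This settles the case $n\le m$. With $n=m$, Theorem IV now yields $|a_{\mu_0}-a_\nu|\,|\lambda|^m=O(|t|)$. Since $|\lambda|\le1$, Theorem IV then settles the case $n>m$. ∎

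Write $\varphi_n=\varphi_n^{\mu_0}$, $a=a_{\mu_0}$ and $\gamma=e^{-\sigma^2t^2/2}$. Put
$$\omega(t)=|t|+\sup_n|\varphi_n(t)-\gamma^n| .$$
By Lemma IV.4, $\omega$ satisfies the bounds of Proposition IV.1 for small $t$. In particular $\omega(t)\to0$.

**Lemma IV.5.** *There is $\delta_1\in(0,1]$ such that, for $0<|t|\le\delta_1$ and $n\ge1$,*
$$|\varphi_n(t)-\gamma^n|\le C\,\omega(t)\,e^{-n\sigma^2t^2/4}.$$

*Proof.* Let $m=\lceil t^{-2}\rceil$. For $n\le2m$ we have $\gamma^n\ge e^{-2\sigma^2}$, and the claim is immediate.

For $m\le r\le2m$ we have $\rho^r=O(|t|)$, so Theorem IV gives $a\lambda^r=\gamma^r(1+O(\omega))$. Dividing the case $r=2m$ by the case $r=m$, we get $\lambda^m=\gamma^m(1+O(\omega))$.

Now let $n>2m$, and write $n=km+r$ with $m\le r<2m$. Then $k+1\le nt^2$, and
$$|a\lambda^n-\gamma^n|\le\gamma^n\big((1+C\omega)^{k+1}-1\big)\le C\omega\,nt^2\,e^{-nt^2(\sigma^2/2-C\omega)} .$$
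For small $t$ we have $C\omega\le\sigma^2/8$, so this has the required form. Finally $\rho^n\le\rho^{m}\rho^{n/2}\le C|t|\,e^{-n\sigma^2t^2/4}$ for small $t$. ∎

Esseen's smoothing inequality [4, vol. II, XVI.3] and Lemma IV.5 give
$$\Delta_n\le\frac1\pi\int_{-\delta_1}^{\delta_1}\frac{|\varphi_n(t)-\gamma^n|}{|t|}\,dt+\frac C{\sqrt n}\le C\int_0^{\delta_1}\frac{\omega(t)}t\,e^{-n\sigma^2t^2/4}\,dt+\frac C{\sqrt n}.$$
The bound $\omega(t)\le Ct^{p-2}$ proves Theorem I(a). The bound $\omega(t)\le Ct$ proves Theorem II under (H2) or (F⁺).

For Theorem I(b), use $\omega(t)\le CtM(1/t)$. We have $M(1/t)\le M(n)$ for $t\ge1/n$, and $M(1/t)\le C\ell(1/t)\le Ct^{-1/2}$ for $t<1/n$. Hence $\Delta_n\le CM(n)/\sqrt n$. By dominated convergence, $M(n)=o(\ell(n))$. Under (M) the function $M$ is bounded, which completes the proof of Theorem II. ∎

### IV.4. Proof of Theorem III

All the examples are concatenations of i.i.d. cycles. A cycle has type $j$ with probability $q_j$. It then consists of $\tau_j$ real random steps $y_1,\dots,y_{\tau_j}$, where $\tau_j$ is deterministic. The state of the chain is $(j;y_1,\dots,y_k)$, the type of the current cycle together with its steps so far. We put $\xi=y_k$.

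Let $\tau$ be the length of a cycle, and let $\bar\tau=\mathbb E\tau<\infty$. The invariant law is
$$\nu(f)=\bar\tau^{-1}\,\mathbb E\sum_{k=1}^\tau f(j;y_1,\dots,y_k).$$
Each step will be conditionally centred, so that $Q\xi=0$, $\breve\xi=\xi$ and $\sigma^2=\nu(\xi^2)>0$.

**The chain for (a) and (b).** For $j\ge2$, take integers $1\le L_j\le j$ and numbers $0\le b_j\le1/j$ with $\sum b_j<\infty$. Put
$$q_j=\frac{b_j}{8^jL_j},\qquad \tau_j=2L_j .$$
In a cycle of type $j$, the first $L_j$ steps are independent with law $\mathcal N(0,4^j)$. If their sum is positive, the next $L_j$ steps are new independent variables with the same law. Otherwise they are zero. With the remaining probability $q_1>0$, the cycle is a single $\mathcal N(0,1)$ step.

Let $E_j$ be the set of states of type $j$. Then $\nu(E_j)\le2b_j8^{-j}$ for $j\ge2$, so $\xi\in L^3(\nu)$.

Let $r=\tau_j-k$ be the remaining time, $V=e^{r/6}$, and $\alpha=\{r=0\}$. For $x\in\alpha$, the law $Q(x,\cdot)$ is a fixed probability $\pi\le\bar\tau\nu$, with $\pi(\alpha)>0$ and $\pi(V)<\infty$. Thus $\alpha$ is an accessible aperiodic atom, and
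$$QV\le e^{-1/6}V+\pi(V)1_\alpha .$$
By the drift criterion [15, Th. 16.0.1], (H1) holds on $\mathcal B_V$. Condition (F) holds on $\mathcal B_V$ as in §III.1, so Theorem IV applies.

**Lemma IV.6.** *For large $n$, we have $\displaystyle\sqrt n\,\Delta_n\ge c\sum_{2\le j\le\frac12\ln n}b_j\sqrt{L_j}-C$.*

*Proof.* Let $Y$ be the sum of the steps of a cycle. Let $\varphi_n^\alpha$ be the characteristic function of $S_n$ for the chain started at a point of $\alpha$. Then
$$\varphi_n^\alpha(t)=\mathbb E_\alpha[e^{itS_n};\tau>n]+\sum_{k\le n}\mathbb E[e^{itY};\tau=k]\,\varphi^\alpha_{n-k}(t).$$
Note that $\sum_jq_j4^j\tau_j^2e^{\tau_j/6}<\infty$. Divide by $\lambda(t)^n$ and let $n\to\infty$. For small $t$, Theorem IV and dominated convergence give $\mathbb E[e^{itY}\lambda(t)^{-\tau}]=1$.

Write $\lambda(t)=e^{-z}$, with $z=z(t)\to0$. Given the type $j$, the mean of $e^{itY}-1$ has modulus at most $t^24^j\tau_j$. So the last equation reads
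$$\bar\tau z+O(|z|^2)=1-\mathbb E[e^{itY}]+O(t^2|z|).$$
It follows that
$$z=O(t^2),\qquad \bar\tau\operatorname{Im}z=-\mathbb E\sin(tY)+O(t^4).\tag{7}$$
With $m=\lceil\ln|t|/\ln\rho\rceil$, both $\varphi_m^\nu(t)$ and $\lambda(t)^m$ are $1+O(mt^2)$. Hence $a_\nu(t)=1+O(|t|)$.

Given the type $j\ge2$, the sum $Y$ has the law of $2^j\sqrt{L_j}\,(Z+1_{Z>0}Z')$, where $Z,Z'$ are independent standard normal variables. For $u\ge0$,
$$\beta(u):=-\mathbb E\sin\big(u(Z+1_{Z>0}Z')\big)=(1-e^{-u^2/2})\,\frac{e^{-u^2/2}}{\sqrt{2\pi}}\int_0^ue^{v^2/2}\,dv .$$
Thus $\beta\ge0$, and $\beta(u)\ge cu^3$ on $[0,1]$. Type $1$ does not contribute to $\mathbb E\sin(tY)$.

Let $t=s/\sqrt n$ with $1\le s\le2$, and let $\Sigma_n$ be the sum in the statement. For large $n$ and $j\le\frac12\ln n$ we have $t2^j\sqrt{L_j}\le1$. Therefore
$$x:=-n\,\mathbb E\sin(tY)=n\sum_{j\ge2}q_j\,\beta\big(t2^j\sqrt{L_j}\big)\ge c\,\Sigma_n/\sqrt n .$$
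Also $x\to0$ uniformly in $s$, because $Y$ is centred and square integrable. By (7) and Theorem IV,
$$-\operatorname{Im}\varphi_n^\nu(t)=e^{-n\operatorname{Re}z}\sin(n\operatorname{Im}z)+O(n^{-1/2})\ge\frac{c\,\Sigma_n-C}{\sqrt n}.$$

Finally, let $h$ be a smooth probability density supported in $[1,2]$, and let $g(y)=\int h(s)\sin(\sigma sy)\,ds$. This is an odd Schwartz function, so its Gaussian mean is zero. Integration by parts gives
$$\Big|\int h(s)\operatorname{Im}\varphi_n^\nu(s/\sqrt n)\,ds\Big|=\Big|\mathbb E\,g\Big(\frac{S_n}{\sigma\sqrt n}\Big)\Big|\le\Delta_n\int|g'| .\qquad ∎$$

**Lemma IV.7.** *If $L_j=\lceil\ln j\rceil$, there is a space $\mathcal B$ on which $(\mathcal A_3)$, (H3) and (H4) hold.*

*Proof.* Let $\mathcal B_0$ be the Banach space with norm
$$\|f\|_0=\sum_{j\ge1}2^{-j}\sup_{E_j}\frac{|f|}V .$$
Then $\mathcal B_V\hookrightarrow\mathcal B_0$. On $E_j$ we have $V^3\le ej$, so $\|V1_{E_j}\|_3\le C2^{-j}$. Hence $\mathcal B_0\hookrightarrow L^3(\nu)$. The function $\xi$ is unbounded on $E_1$, so it is not in $\mathcal B_0$. Put $\mathcal B=\mathbb C\xi\oplus\mathcal B_0$, with $\|u\xi+f\|=|u|+\|f\|_0$. Then $\xi\in\mathcal B\hookrightarrow L^3(\nu)$, and (H3) follows from Hölder's inequality.

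On $\mathcal B_0$ we have $Q(t)=R_t+F_t$, where
$$R_tf=1_{E\setminus\alpha}\,Q(t)f,\qquad F_tf=\pi(e^{it\xi}f)\,1_\alpha .$$
Outside $\alpha$, the type is preserved and $r$ decreases by one. So $\|R_tf\|_0\le e^{-1/6}\|f\|_0$, and
$$\|Q(t)f\|_0\le e^{-1/6}\|f\|_0+\bar\tau\,\nu(|f|).\tag{8}$$
On $E_j\setminus\alpha$, the function $Q(t)\xi$ equals $0$ or $it4^je^{-4^jt^2/2}$. Hence, uniformly in $t$,
$$\|Q(t)\xi\|_0\le\pi(|\xi|)+\sum_j2^j|t|\,e^{-4^jt^2/2}\le C .$$

Thus the operators $Q(t):\mathcal B\to\mathcal B_0$ are uniformly bounded, which gives (F). They contract $L^1(\nu)$, so iterating (8) gives the inequality in (H4). Moreover $Q(t)$ differs from $u\xi+f\mapsto R_tf$ by an operator of rank at most two. Its essential spectral radius is therefore at most $e^{-1/6}$.

It remains to check (H1). Since $Q\xi=0$, it suffices to work on $\mathcal B_0$, where
$$Q^n-\Pi=(I-\Pi)R_0^n+\sum_{k<n}(Q^{n-1-k}-\Pi)F_0R_0^k .$$
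The operator $F_0$ is bounded from $\mathcal B_0$ to $\mathcal B_V$, and (H1) holds on $\mathcal B_V$. So the right side decays exponentially in norm. ∎

*Proof of Theorem III(a).* Take $L_j=\lceil\ln j\rceil$. Choose $n_k$ with $\varepsilon_{n_k}\le4^{-k}$ and $\ell(n_k)\ge4^k$, such that $J_k=\lfloor\frac12\ln n_k\rfloor$ satisfies $J_{k+1}>2J_k$. Put $b_j=2^{-k}/J_k$ for $J_k/2<j\le J_k$, and $b_j=0$ elsewhere. For large $k$, Lemma IV.6 gives
$$\sqrt{n_k}\,\Delta_{n_k}\ge c\,2^{-k}\ell(n_k)-C\ge4^{-k}\ell(n_k).\qquad ∎$$

*Proof of Theorem III(b).* Take $L_j=\lceil\ln j\rceil$ again. By dominated convergence, $w_j:=\mathbb E[|Z|^3w(2^j|Z|)]=o(\sqrt{\ln j})$. Choose $J_k$ with $J_{k+1}>2J_k$, such that $1+w_j\le4^{-k}\sqrt{\ln j}$ for $j>J_k/2$. Put $b_j=2^k/(J_k\sqrt{\ln J_k})$ for $J_k/2<j\le J_k$, and $b_j=0$ elsewhere.

Then $b_j\le1/j$ and $\sum b_j(1+w_j)\le\sum2^{-k}$, so $\nu(|\xi|^3w(|\xi|))<\infty$. On the other hand $\sum b_j\sqrt{L_j}=\infty$, and Lemma IV.6 concludes. ∎

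*Uniformity in (F).* Take instead $L_j=j$, $b_j=j^{-5/4}$ and $\mathcal B=\mathbb C\xi\oplus\mathcal B_V$. Then (H1) holds, and $\mathcal B\hookrightarrow L^3(\nu)$ because $\sum e^j8^{-j}<\infty$. The formula for $Q(t)\xi$ shows that each $Q(t)$ is bounded on $\mathcal B$. Yet Lemma IV.6 gives $\sqrt n\,\Delta_n\ge c(\ln n)^{1/4}$ for large $n$. This proves the assertion in Remark 4.

*Proof of Theorem III(c).* We create an atom in the law of $S_n$ by means of rare large jumps. This device is due to Bolthausen [2] for non-stationary martingales; see also [3].

A *lazy step of size* $s\ge2$ equals $\pm s$ with probability $1/(2s^2)$ each, and $0$ otherwise. It has variance $1$ and third absolute moment $s$. Up to $s^2$ independent such steps all vanish with probability at least $1/4$.

For $m\in\{4,4^2,4^3,\dots\}$, a cycle of type $m$ has three parts.

1. It starts with $m^{16}$ lazy steps of size $m^8$.
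2. It continues with $N=m^{24}$ steps of a simple random walk started at $0$. If this walk visits $0$ at a time in $[N-m^{18},N]$, the steps after the first such visit are replaced by lazy steps of size $m^9$.
3. It ends with $m^{16}$ lazy steps of size $m^8$.

Take $q_m=m^{-1/2}/\tau_m$. With the remaining probability, the cycle is a single uniform sign. Then $\bar\tau\le2$.

The last zero before time $N$ of a simple random walk occurs at time $N-2k$ with probability $u_{2k}u_{N-2k}$, where $u_{2k}=4^{-k}\binom{2k}k\asymp(k+1)^{-1/2}$; see [4, vol. I, III.4]. So the visit in part 2 has probability $\asymp m^{-3}$. The expectation of $\sum|y_k|^3$ over a cycle of type $m$ is thus at most
$$3m^{24}+Cm^{-3}m^{18}m^9=O(\tau_m).$$
Hence $\xi\in L^3(\nu)$. Since $Q\xi=0$ and $Q(\xi^2)=1$, we have $\psi=0$. Conditions (H1), (H2) and (H3) therefore hold on the span of $\mathbf 1$ and $\xi$.

Let $n=m^{24}+m^{16}$. With probability $q_mm^{16}/\bar\tau\ge c\,m^{-17/2}$, the state $X_0$ lies in part 1 of a cycle of type $m$. In that case $X_n$ lies in part 3 of the same cycle. If moreover the walk makes its visit to $0$, and all lazy steps of this cycle after time $0$ vanish, then $S_n=0$. Thus
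$$2\Delta_n\ge\mathbb P_\nu(S_n=0)\ge c\,m^{-17/2}m^{-3}\ge c\,n^{-23/48}.\qquad ∎$$
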